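\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\D}{\mathrm{Diff}}
\newcommand{\Ho}{\mathrm{Homeo}}
\newcommand{\Co}{\mathrm{Cont}}
\newcommand{\AC}{\mathrm{AlmCont}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Leg}{\mathrm{Leg}}
\newcommand{\STop}{\mathrm{STop}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{quest}{Question}

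\title[Disk Diffeomorphisms and Contact Geometry]{Disk Diffeomorphisms and Contact Geometry Beyond the Stable Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Taylor found infinite cyclic subgroups in the homotopy groups of the contactomorphism group of a closed overtwisted manifold, in degrees within the concordance stable range. We find such subgroups in infinitely many degrees for every closed overtwisted manifold of dimension at least seven. For a class of manifolds containing all closed space forms of dimension at least five, we remove the range from Taylor's theorem altogether. On these manifolds we also show that the ranks of the homotopy groups are unbounded for every contact structure, tight or overtwisted. This uses a lifting theorem in which a loose Legendrian replaces the overtwisted disk.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:one}

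Let \((M,\xi)\) be a connected, cooriented contact manifold of dimension \(2n+1\), and let \(\cC(M,\xi)\subset\D(M)\) be its groups of compactly supported contactomorphisms and diffeomorphisms. Borman, Eliashberg and Murphy \cite{BEM} proved a parametric \(h\)-principle for contact structures with a fixed overtwisted disk. Fern\'andez and Gironella \cite{FG} used it to find elements of infinite order in low-degree homotopy groups of the contactomorphism groups of overtwisted spheres.

Taylor \cite{Taylor} then constructed a section up to homotopy of the map \(\Co(M)\to\AC(M)\) from contact to almost contact structures. From it he deduced the following \cite[Theorem B]{Taylor}. If \((M,\xi)\) is closed and overtwisted, then \(\pi_k\cC(M,\xi)\) has an element of infinite order provided that
\[\pi_k\D_\partial(\bD^{2n+1})\otimes\bQ\neq0\quad\text{and}\quad 1\leq k\leq\phi^\bQ(\bD^{2n})-1.\]
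The rational concordance stable range \(\phi^\bQ(\bD^{2n})\) equals \(2n-4\) for \(n\geq5\) \cite{KRW}, so this reaches only degrees below the dimension of \(M\). The range comes from a theorem of Ebert \cite{Ebert} on the rational injectivity of the map
\[\mu_M:\pi_k\D_\partial(\bD^{2n+1})\to\pi_k\D(M)\]
given by extension by the identity.

\begin{quest}
What remains of Taylor's theorem outside the stable range, and what remains when \(\xi\) is not overtwisted?
\end{quest}

Our first result applies to every closed overtwisted manifold of dimension at least seven.

\begin{thma}
Let \((M,\xi)\) be closed and overtwisted, of dimension \(2n+1\geq7\). Then \(\pi_k\cC(M,\xi)\) contains an infinite cyclic subgroup for every \(k\geq4n-1\) with \(k\equiv2n+1\pmod4\).

More generally, if \(0\leq q\leq3\) and some product of \(q\) classes in \(H^1(M;\bQ)\) is nonzero, then the same holds for every \(k\geq4n-1\) with \(k\equiv2n+1+q\pmod4\).
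\end{thma}

So if \(H^1(M;\bQ)\) has a nonzero triple product, for example if \(M\) has a torus as a connected summand, the conclusion holds for {\em every} \(k\geq4n-1\).

Call a closed manifold {\em admissible} if it is finitely covered by the standard sphere, or if it has a metric of nonpositive sectional curvature and its rational Pontryagin classes vanish. All closed spherical, flat and hyperbolic manifolds are admissible. Let \(\cA_r\) be the rational vector space spanned by connected vertex-oriented trivalent graphs with \(2r\) vertices, modulo the AS and IHX relations. Its dimension tends to infinity with \(r\) \cite{Vogel}.

\begin{thmb}
Let \(M\) be admissible, of dimension \(2n+1\geq5\).
\begin{enumerate}[(1)]
\item If \(\xi\) is overtwisted, then \(\pi_k\D_\partial(\bD^{2n+1})\otimes\bQ\) embeds in \(\pi_k\cC(M,\xi)\otimes\bQ\) for every \(k\geq1\).
\item For every contact structure \(\xi\) on \(M\) and every \(r\geq3\),
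\[\dim\big(\pi_{r(2n-2)-1}\cC(M,\xi)\otimes\bQ\big)\geq\dim\cA_r.\]
\end{enumerate}
\end{thmb}

Part (1) is Taylor's theorem with no range. Part (2) has no overtwistedness hypothesis, and it rests on a lifting theorem for arbitrary contact manifolds, Theorem \ref{Lifting}. We record two consequences of that theorem.

\begin{thmc}
Let \((M,\xi)\) be any contact manifold of dimension \(2n+1\geq5\), and let \(B\subset M\) be a closed Darboux ball.
\begin{enumerate}[(1)]
\item Let \(k\geq4n-1\). Suppose that \(\alpha\in\pi_k\D(M\setminus B)\) becomes zero in \(\pi_k\D(M\#_g(S^n\times S^{n+1}))\) for some \(g\), the sums being taken in \(B\). Then a nonzero multiple of the image of \(\alpha\) in \(\pi_k\D(M)\) comes from \(\pi_k\cC(M,\xi)\).
\item Let \(k=r(2n-2)-1\) with \(r\geq3\). Then families of contactomorphisms supported in the interior of \(B\) span a subspace of \(\pi_k\D_\partial(B)\otimes\bQ\) of dimension at least \(\dim\cA_r\).
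\end{enumerate}
\end{thmc}

The smooth families that we use are not new. Those in Theorem A come from the topological Pontryagin classes of Weiss \cite{Weiss}, in the form established by Krannich and Kupers \cite{KK}. Comparing these classes with the signature theorem is also Weiss's idea. Those in Theorem C(2) are Watanabe's \cite{Watanabe}. Botvinnik and Watanabe \cite{BW} presented them by a single pair of handles in order to put metrics of positive scalar curvature on them, and we follow the same strategy with Legendrian surgery. The closest contact result to Theorem C is due to Cieliebak and Eliashberg \cite{CE,CE2}. They used flexible handles to show that, on a closed contact manifold of dimension at least five, a single diffeomorphism pseudo-isotopic to the identity is isotopic to a contactomorphism.

\subsection*{Overview of the paper}
\hyperref[sec:two]{Section Two} recalls smoothing theory and the lifting argument for overtwisted manifolds. Theorem A is proved in \hyperref[sec:three]{Section Three}. In \hyperref[sec:four]{Section Four} we show that \(\mu_M\) is rationally injective in all degrees for admissible \(M\), which gives Theorem B(1). \hyperref[sec:five]{Section Five} contains the general lifting theorem and Theorem C(1). \hyperref[sec:six]{Section Six} deduces Theorems C(2) and B(2). \hyperref[sec:seven]{Section Seven} says what is left open.

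\section{Smoothing Theory and Overtwisted Disks}\label{sec:two}

Throughout, \(d=2n+1\geq5\) and \(k\geq1\). Let \(\STop(d)\) be the group of orientation-preserving homeomorphisms of \(\bR^d\) fixing the origin, and let \(X=\STop(d)/SO(d)\). This space is simply connected \cite[Essay V]{KS}.

For a compact oriented smooth \(d\)-manifold \(W\), let \(\cS(W)\) be the space of vector bundle structures on its tangent microbundle that are standard near \(\partial W\). It is the space of sections, relative to \(\partial W\), of the bundle with fiber \(X\) associated to \(TW\). A homeomorphism \(h\) induces a map of the tangent microbundle, its {\em topological derivative}. Pulling back the standard structure along this map gives a point of \(\cS(W)\). We use smoothing theory in the following form; see \cite{BL} and \cite[Essay V]{KS}, and \cite{CSS} for the last sentence.

\begin{theorem}[Morlet, Burghelea--Lashof, Kirby--Siebenmann]\label{Smoothing}
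The topological derivative induces isomorphisms
\[\pi_{k+1}\big(\Ho_\partial(W),\D_\partial(W)\big)\cong\pi_{k+1}\cS(W),\]
natural under codimension zero embeddings. In particular, by the Alexander trick, \(\pi_k\D_\partial(\bD^d)\cong\pi_{k+d+1}X\). Under this isomorphism the derivative \(\pi_k\D_\partial(\bD^d)\to\pi_{k+d}SO(d)\) is, up to sign, the connecting map of \(SO(d)\to\STop(d)\to X\).
\end{theorem}

An almost contact structure is a cooriented hyperplane field with a conformal symplectic structure. Those inducing a given orientation are the sections of a bundle whose fiber is homotopy equivalent to
\[SO(2n+1)/U(n)=SO(2n+2)/U(n+1).\]
This space is simply connected, and its homotopy groups are finite in degrees at least \(4n\).

The next lemma is the argument of \cite[Lemmas 5.3 and 5.4]{Taylor}. We include it because we need it for submanifolds other than disks.

\begin{lemma}\label{Overtwisted-Lift}
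Let \((M,\xi)\) be closed, and let \(W\subset M\) be a compact codimension zero submanifold disjoint from an overtwisted disk \(\Delta\). Suppose that \(k\geq4n-1\), or that \(W\) is a disk. Then every \(\alpha\in\pi_k\D_\partial(W)\) has a nonzero multiple whose image in \(\pi_k\D(M)\) comes from \(\pi_k\cC(M,\xi)\).
\end{lemma}

\begin{proof}
The map \(f\mapsto f^*\xi\) sends \(\alpha\) to an element of \(\pi_k\AC(W\text{ rel }\partial W)\). We claim that this element has finite order.

The group is built from subquotients of \(H^j(W,\partial W;\pi_{k+j}(SO(d)/U(n)))\) with \(j\geq1\), so it is finite if \(k\geq4n-1\). If \(W\) is a disk, the element is the image of the derivative of \(\alpha\). By Theorem \ref{Smoothing}, that derivative lies in the kernel of \(\pi_{k+d}SO(d)\to\pi_{k+d}\STop(d)\). This kernel is finite, because \(\pi_*BSO(d)\otimes\bQ\) is detected by \(p_1,\dots,p_n\), and rational Pontryagin classes extend to \(B\STop(d)\). This proves the claim.

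After passing to a multiple, the family \(f_t^*\xi\) is therefore null-homotopic through almost contact structures equal to \(\xi\) near \(\Delta\). By \cite[Theorem 1.2]{BEM}, the inclusion of contact structures with this property into almost contact structures with this property is a weak equivalence. So the family is null-homotopic in \(\Co(M)\). The lemma follows from the fiber sequence \(\cC(M,\xi)\to\D(M)\to\Co(M)\) given by Gray stability.
\end{proof}

\section{Infinite Cyclic Subgroups from Pontryagin Classes}\label{sec:three}

In this section \(n\geq3\), and cohomology has rational coefficients. We need the following result \cite[Theorem A]{KK}.

\begin{theorem}[Krannich--Kupers]\label{Pontryagin-Weiss}
For all \(d\geq6\) and \(i\geq1\) there is a class \(\beta\in\pi_{4i}B\STop(d)\) with \(\langle p_i,\beta\rangle\neq0\).
\end{theorem}

We will turn \(\beta\) into a family of diffeomorphisms of \(M\). A null-homotopy of this family would produce a bundle with a nonzero higher signature, which the next lemma rules out.

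\begin{lemma}\label{Gap}
Let \(E\to S^{k+2}\) be a topological bundle whose fiber is a closed oriented smooth \(d\)-manifold \(M\), and suppose that \(k\geq4n-1\).
\begin{enumerate}[(1)]
\item We have \(H^j(E)=0\) for \(2n+2\leq j\leq4n\), and \(R=\bigoplus_{j=0}^nH^{2j}(E)\) is a subring of \(H^*(E)\).
\item If \(\dim E=4i+q\) and \(a_1,\dots,a_q\in H^1(E)\), then \(\langle L_i(E)\,a_1\cdots a_q,[E]\rangle=0\).
\end{enumerate}
\end{lemma}

\begin{proof}
Up to homotopy, \(E\) is obtained from \(M\) by attaching \(M\times\bD^{k+2}\) along \(M\times S^{k+1}\). So it is equivalent to a finite complex whose cells have dimension at most \(d\) or at least \(k+2\), and \(k+2\geq4n+1\). This gives the vanishing in (1). A product of two homogeneous elements of \(R\) has even degree at most \(4n\), so it lies in \(R\) or is zero.

For (2), rescale the \(a_j\) to be integral, so that they define a map \(E\to B\bZ^q\). We use the Novikov conjecture for free abelian groups, in the following form \cite[\S24]{Ranicki}. The rational assembly map for \(\bZ^q\) is injective, and it sends the image of the homology \(L\)-class of a closed oriented topological \(m\)-manifold to its symmetric signature in \(L^m(\bZ[\bZ^q])\otimes\bQ\). It therefore suffices to show that the symmetric signature of \(E\) vanishes, where \(m=d+k+2\).

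Because of the gap in the dimensions of the cells, the chain complex of the \(\bZ^q\)-cover splits as \(C=C'\oplus C''\), with \(C'\) in degrees at most \(d\) and \(C''\) in degrees at least \(k+2\). As \(m>2d\), the symmetric structure maps to zero under the projection \(C\to C'\). For degree reasons, Poincar\'e duality restricts to an equivalence \((C')^{m-*}\to C''\). These two facts say that \(C\to C'\) is a symmetric Poincar\'e pair with boundary \(C\). Hence the symmetric signature is zero.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let \(a=a_1\cdots a_q\neq0\) be the given product, with \(a=1\) if \(q=0\). By the congruence on \(k\) we can write
\[k+2+d-q=4i,\]
and \(i>n\) because \(k\geq4n-1\).

We first choose the support of our family. Since \(SO(d)\) is rationally \(2\)-connected and \(q\leq3\), the projection from the oriented frame bundle to \(M\) is onto on \(H_q(-;\bQ)\). Rational homology is spanned by maps from stably parallelizable manifolds. So there is a closed, connected, stably parallelizable \(q\)-manifold \(Z\) and a map \(Z\to M\), along which \(TM\) is trivial, such that \(\langle a,[Z]\rangle\neq0\). As \(2q<d\), we may take this map to be an embedding. Its normal bundle is stably trivial of rank greater than \(q\), hence trivial. After an isotopy, a tubular neighborhood \(W=Z\times\bD^{d-q}\) misses a ball containing an overtwisted disk.

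Since \(TW\) is trivial, \(\cS(W)\simeq\mathrm{Map}(Z,\Omega^{d-q}X)\). Take \(\beta\) as in Theorem \ref{Pontryagin-Weiss}, and let
\[\bar\beta\in\pi_{4i}\big(B\STop(d),BSO(d)\big)\cong\pi_{4i-1}X\cong\pi_{k+1}\Omega^{d-q}X\]
be its image. Using maps that are constant on \(Z\), we regard \(\bar\beta\) as an element of \(\pi_{k+1}\cS(W)\). By Theorem \ref{Smoothing} it is represented by a map
\[h_-:(\bD^{k+1}_-,S^k)\to\big(\Ho_\partial(W),\D_\partial(W)\big).\]
Let \(\alpha\in\pi_k\D_\partial(W)\) be the boundary of \(h_-\). By Lemma \ref{Overtwisted-Lift}, it is enough to show that \(\alpha\) has infinite order in \(\pi_k\D(M)\).

Suppose not. After replacing \(\beta\) by a multiple, there is a null-homotopy \(h_+:\bD^{k+1}_+\to\D(M)\) of \(\alpha\). Together \(h_+\) and \(h_-\) define \(h:S^{k+1}\to\Ho(M)\), which we use as a clutching function to form
\[E=(M\times\bD^{k+2})\cup_h(M\times\bD^{k+2}).\]
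This is a closed oriented topological manifold of dimension \(4i+q\). Its tangent microbundle is stably isomorphic to the vertical one, \(T_v\).

The gluing is fiberwise smooth outside \(\Sigma=W\times\bD^{k+1}_-\), so \(T_v\) is classified by a map of pairs
\[(E,E\setminus\Sigma)\to\big(B\STop(d),BSO(d)\big).\]
For \(z\in Z\), consider the \(4i\)-disk \(\{z\}\times\bD^{d-q}\times\bD^{k+1}_-\times[-1,1]\) normal to \(Z\), where the last coordinate crosses the gluing hypersurface. The vector bundle structures on the two sides of the hypersurface differ by the topological derivative of \(h_-\). By the choice of \(h_-\), this disk therefore represents \(\pm\bar\beta\).

By duality, \(H^j(E,E\setminus\Sigma)\cong H_{4i+q-j}(Z)\). This group vanishes for \(j<4i\), and for \(j=4i\) it is detected on the normal disk. Since \(i>n\), the class \(p_i\) vanishes on \(BSO(d)\), so it lifts to a relative class. The value of that class on \(\bar\beta\) is \(\langle p_i,\beta\rangle\). Hence
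\[p_i(E)=\pm\langle p_i,\beta\rangle\,\mathrm{PD}[Z].\]
For \(n<j<i\), the class \(p_j(E)\) vanishes on \(E\setminus\Sigma\), and so it vanishes on \(E\). For \(j\leq n\) it lies in the subring \(R\) of Lemma \ref{Gap}(1). So every monomial of degree \(4i\) in \(p_1(E),\dots,p_{i-1}(E)\) is zero. It follows that \(L_i(E)=c_i\,p_i(E)\), where
\[c_i=\frac{2^{2i}(2^{2i-1}-1)|B_{2i}|}{(2i)!}\neq0\]
is the coefficient of \(p_i\) in the Hirzebruch polynomial. The classes \(a_j\) extend to \(E\), because \(H^1(E)\cong H^1(M)\). We obtain
\[\langle L_i(E)\,a,[E]\rangle=\pm c_i\,\langle p_i,\beta\rangle\,\langle a,[Z]\rangle\neq0,\]
which contradicts Lemma \ref{Gap}(2).
\end{proof}

\section{Injectivity in All Degrees}\label{sec:four}

We now replace Ebert's theorem by a statement with no range, for admissible manifolds. The case of nonpositive curvature takes two lemmas. The first is a parametrized form of the use of the Alexander trick on the universal cover by Farrell and Hsiang \cite{FH}; see also \cite{FW}.

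\begin{lemma}\label{Bounded}
If \(M\) is closed and nonpositively curved, then the map \(\pi_{k+1}\Ho(M)\to\pi_{k+1}\cS(M)\) is zero.
\end{lemma}

\begin{proof}
Let \(h_t\), \(t\in S^{k+1}\), be a family based at the identity. It lifts to a based family \(\tilde h_t\) of homeomorphisms of the universal cover \(\tilde M\). These commute with the deck transformations, so there is a constant \(c\) with \(\mathrm{dist}(\tilde h_ty,y)\leq c\) for all \(t\) and \(y\).

Each \(\exp_x:T_x\tilde M\to\tilde M\) is a diffeomorphism whose inverse is \(1\)-Lipschitz. Let \(x_s\), \(s\in[0,1]\), be the geodesic from \(\tilde h_tx\) to \(x\). Define homeomorphisms \(G^s_{t,x}:T_x\tilde M\to T_{x_s}\tilde M\) by
\[G^s_{t,x}(v)=\exp_{x_s}^{-1}\big(\tilde h_t\exp_xv\big)-\exp_{x_s}^{-1}\big(\tilde h_tx\big).\]
These preserve zero and are equivariant, so they descend to maps of the \(\bR^d\)-bundle underlying \(TM\). The map \(G^0_t\) represents the topological derivative of \(h_t\). The map \(G^1_t\) covers the identity and satisfies \(|G^1_{t,x}(v)-v|\leq2c\). So the maps \(v\mapsto\lambda G^1_{t,x}(v/\lambda)\) converge uniformly to the identity as \(\lambda\to0\).

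We have constructed a based null-homotopy of the family of topological derivatives through bundle maps. Pulling back the standard vector bundle structure along it gives a null-homotopy in \(\cS(M)\).
\end{proof}

\begin{lemma}\label{Top-Cell}
If \(M\) is closed, connected and oriented, and its rational Pontryagin classes vanish, then the kernel of \(\pi_{k+1}\cS(\bD^d)\to\pi_{k+1}\cS(M)\) is a torsion group.
\end{lemma}

\begin{proof}
Let \(P\) be the rationalization of a Postnikov truncation of \(X\) above degree \(k+d+1\). Applying this construction fiberwise, we map \(\cS(M)\) to the section space of a fibration of based spaces with fiber \(P\). It is classified by a composite
\[M\to BSO(d)\to B\mathrm{Aut}_*^0(P),\]
where \(\mathrm{Aut}_*^0(P)\) is the identity component of the monoid of based self-equivalences. Induction over the Postnikov tower of \(P\) shows that \(B\mathrm{Aut}_*^0(P)\) is a simply connected rational space. So the composite factors through \(BSO(d)_\bQ\simeq\prod_{j=1}^nK(\bQ,4j)\), and is null-homotopic by hypothesis.

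The section space is therefore \(\mathrm{Map}(M,P)\), based at the constant map. Since \(\Omega P\) is a product of rational Eilenberg--MacLane spaces,
\[\pi_{k+1}\mathrm{Map}(M,P)\cong\bigoplus_jH^j(M;\pi_{k+1+j}P).\]
The map from \(\pi_{k+1}\cS(\bD^d)=\pi_{k+d+1}X\) to the summand \(j=d\) is rationalization.
\end{proof}

\begin{theorem}\label{Injective}
If \(M\) is admissible and oriented, then \(\mu_M\otimes\bQ\) is injective for every \(k\geq1\).
\end{theorem}

\begin{proof}
Suppose that \(\mu_M(\alpha)=0\). We show that \(\alpha\) has finite order.

First let \(S^d\to M\) be a covering with \(\ell\) sheets. A family representing \(\alpha\) lifts to a family supported in \(\ell\) disjoint disks, and its null-homotopy lifts as well. So \(\ell\,\mu_{S^d}(\alpha)=0\). The map \(\mu_{S^d}\) is injective, because the rotations give a section of the fiber sequence \(\D_\partial(\bD^d)\to\D^+(S^d)\to SO(d+1)\). Hence \(\ell\alpha=0\).

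Now let \(M\) be nonpositively curved with vanishing rational Pontryagin classes. Regard \(\alpha\) as an element of \(\pi_{k+1}(\Ho_\partial(\bD^d),\D_\partial(\bD^d))\). Its image in \(\pi_{k+1}(\Ho(M),\D(M))\) has zero boundary, so it comes from \(\pi_{k+1}\Ho(M)\). By Lemma \ref{Bounded} it maps to zero in \(\pi_{k+1}\cS(M)\). By Theorem \ref{Smoothing} and Lemma \ref{Top-Cell}, \(\alpha\) has finite order.
\end{proof}

\begin{proof}[Proof of Theorem B(1)]
By Lemma \ref{Overtwisted-Lift}, the image of \(\pi_k\cC(M,\xi)\otimes\bQ\) in \(\pi_k\D(M)\otimes\bQ\) contains the image of \(\mu_M\otimes\bQ\). So \(\mu_M\otimes\bQ\) has a linear lift to \(\pi_k\cC(M,\xi)\otimes\bQ\). This lift is injective by Theorem \ref{Injective}.
\end{proof}

\section{Lifting Without an Overtwisted Disk}\label{sec:five}

From now on \((M,\xi)\) is an arbitrary contact manifold of dimension \(2n+1\geq5\). We will write \(M\) as the result of Legendrian surgery on a loose link, and apply an \(h\)-principle to the link.

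Recall that a {\em formal Legendrian embedding} is a smooth embedding \(f\) together with a homotopy of fiberwise injective bundle maps over \(f\), from \(df\) to a map with Legendrian image. A family of these has a {\em fixed loose chart} if there are an open set \(U\) in the target and a disk \(D\) in the source with the following property. Every member \(f\) satisfies \(f^{-1}(U)=D\), and restricts on \(D\) to one and the same genuine Legendrian embedding, which forms a loose chart in \(U\). We use \cite[Theorem 1.3]{Murphy}.

\begin{theorem}[Murphy]\label{Loose}
Let \(n\geq2\) and \(m\geq1\). Consider a \(\bD^m\)-family of formal Legendrian embeddings of \(S^n\) in a contact manifold, which has a fixed loose chart and is genuine over \(\partial\bD^m\). Then it is homotopic relative to \(\partial\bD^m\), through formal Legendrian embeddings, to a family of Legendrian embeddings.
\end{theorem}

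Let \(Y\cong S^n\times S^{n+1}\) be the contact boundary of the subcritical Weinstein manifold \(T^*S^n\times\bC\), which has one \(0\)-handle and one \(n\)-handle. The Legendrian sphere \(S^n\times\{1\}\subset Y\) meets the belt sphere transversely in one point. Choose a closed tubular neighborhood of this sphere, and in its interior a Darboux ball centered on the sphere. By a modification inside the ball, we can give the sphere a loose chart there without changing its smooth isotopy class in the tubular neighborhood \cite{Murphy}.

Attaching a Weinstein handle along the modified sphere cancels the \(n\)-handle smoothly. A flexible Weinstein structure on a product cobordism of dimension greater than four is homotopic to one without critical points \cite[Corollary 14.2]{CE}. So Legendrian surgery on the modified sphere turns \(Y\) into the standard contact sphere.

Fix \(g\geq1\), and let \((N,\xi_N)\) be the contact connected sum of \(M\) with \(g\) copies of \(Y\). We take the sums inside a Darboux ball \(B\subset M\), and away from the chosen tubular neighborhoods. We use the following notation:
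\begin{itemize}
\item \(L=L_1\sqcup\dots\sqcup L_g\) is the link of modified spheres;
\item \(B_1,\dots,B_g\) are the Darboux balls containing their loose charts;
\item \(T^+\supset B_1\cup\dots\cup B_g\) is the union of the chosen tubular neighborhoods;
\item \(T\subset\mathrm{int}\,T^+\) is a standard contact neighborhood of \(L\), identified with a closed disk bundle in \(J^1L\).
\end{itemize}
The inclusion \(T\subset T^+\) is an isotopy equivalence. We perform Legendrian surgery on \(L\) in the interior of \(T\), and identify the result with \((M,\xi)\) by a contactomorphism that is the identity on \(M\setminus B\). Extension by the identity then gives a homomorphism \(\D(N\text{ rel }T)\to\D(M)\), which sends contactomorphisms to contactomorphisms.

\begin{definition}
Base \(\Emb(T,N)\) at the inclusion. Let
\[\delta:\pi_{k+1}\Emb(T,N)\to\pi_k\D(N\text{ rel }T)\to\pi_k\D(M)\]
be the connecting map for isotopy extension, followed by extension by the identity. Let
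\[o:\pi_{k+1}\Emb(T,N)\to\pi_{k+1}\AC(T)\]
be induced by \(e\mapsto e^*\xi_N\).
\end{definition}

Thus \(\delta(e)\) classifies the \(M\)-bundle over \(S^{k+1}\) obtained from \(N\times S^{k+1}\) by fiberwise surgery along \(e\). Gay \cite{Gay} studied the analogous map for loops of spheres in dimension four. The lifting theorem is the following.

\begin{theorem}\label{Lifting}
For every \(k\geq1\), if \(o(e)=0\), then \(\delta(e)\) is in the image of \(\pi_k\cC(M,\xi)\).
\end{theorem}

For a compact codimension zero submanifold \(A\subset N\), let \(\cF(A)\) be the space of {\em formal contact embeddings}. These are pairs \((e,F_s)\), where \(e\in\Emb(A,N)\) and \(F_s:TA\to TN\) is a homotopy of fiberwise isomorphisms over \(e\), from \(de\) to one that preserves the almost contact structures. It is a model for the homotopy fiber of \(\Emb(A,N)\to\AC(A)\). Let \(\Leg(L)\subset\Leg^f(L)\) be the spaces of genuine and formal Legendrian embeddings of \(L\) in \(N\). We collect three standard facts.

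\begin{lemma}\label{Standard}
\begin{enumerate}[(1)]
\item If \(A\) is a disjoint union of Darboux balls, then the inclusion of the space of contact embeddings in \(\cF(A)\) is a weak equivalence.
\item Restriction \(\cF(T)\to\Leg^f(L)\) is a weak equivalence.
\item Every class in \(\pi_m\Leg(L)\), \(m\geq1\), is the restriction of a based family of contact embeddings of \(T\).
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), shrink the balls to their centers by contact dilations. This identifies both spaces, up to weak equivalence, with the space of configurations of points in \(N\) equipped with conformally symplectic frames of \(\xi_N\).

For (2), an embedding of \(T\) is, up to contractible choice, an embedding of \(L\) together with an extension of its derivative to an isomorphism on \(TT|_L\). So the homotopy fiber over \((f,F_s)\) is the space of extensions of the path \(F_s\) from \(TL\) to \(TT|_L\) that preserve the almost contact structures at \(s=1\). By homotopy lifting, this is equivalent to the space of such extensions of \(F_1\) alone. An extension of \(F_1\) amounts to a Lagrangian complement to \(F_1(TL)\) in \(\xi_N\), a positive conformal factor, and a positively transverse vector field. These choices form a contractible space.

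For (3), take a family over \(\bD^m\) that is constant near \(\partial\bD^m\). The Legendrian neighborhood theorem with parameters extends it to contact embeddings \(e_t\) of a smaller disk bundle \(\lambda T\), equal to the inclusion over \(\partial\bD^m\). The fiberwise dilation of \(J^1L\) extends from \(T\) to a contact isotopy \(\psi\) of \(N\), with \(\psi_\lambda(T)=\lambda T\). Then \(\psi_\lambda^{-1}e_t\psi_\lambda\) is a based family of contact embeddings of \(T\). The isotopy fixes \(L\), so this family restricts to the given class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Lifting}]
Put \(m=k+1\). We represent classes by families over \(\bD^m\) that equal the inclusion over \(\partial\bD^m\). Since \(o(e)=0\), the class \(e\) lifts to some
\[\hat e\in\pi_m\cF(T)\cong\pi_m\cF(T^+).\]
Restriction from \(\cF(T^+)\) to \(\cF(B_1\sqcup\dots\sqcup B_g)\) is a fibration. By Lemma \ref{Standard}(1), we may therefore represent \(\hat e\) by a family on \(T^+\) that is a genuine contact embedding on each \(B_j\). Restricting it to \(L\) gives a family \(f_t\) of formal Legendrian embeddings. Each component of \(f_t\) has a loose chart in the image of its ball, and this image meets no other part of the link.

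We make the components Legendrian one at a time. Suppose that \(f_t\) is genuine on \(L_1,\dots,L_{j-1}\), and that the balls \(B_j,\dots,B_g\) are still embedded as just described. As \(\bD^m\) is contractible, contact isotopy extension gives a family \(\chi_t\in\cC(N,\xi_N)\) extending the embeddings of these components and these balls. Then \(\chi_t^{-1}f_t|_{L_j}\) is a family of formal Legendrian embeddings in the open contact manifold
\[N_j=N\setminus(L_1\cup\dots\cup L_{j-1}\cup B_{j+1}\cup\dots\cup B_g).\]
It has a fixed loose chart in \(B_j\). Over \(\partial\bD^m\) it equals \(\chi_t^{-1}|_{L_j}\), so it is genuine there. By Theorem \ref{Loose} it can be deformed inside \(N_j\), relative to \(\partial\bD^m\), to a genuine family.

Extend the underlying smooth isotopies to ambient isotopies that are compactly supported in \(N_j\) and stationary over \(\partial\bD^m\). Use these to move the later components, carrying their formal structures along by homotopy lifting. Nothing changes on the earlier components or in the later balls. Composing with \(\chi_t\) completes the inductive step.

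So the image of \(\hat e\) in \(\pi_m\Leg^f(L)\) comes from \(\pi_m\Leg(L)\). By Lemma \ref{Standard}(3), it is also the image of a based family \(e'_t\) of contact embeddings of \(T\). By Lemma \ref{Standard}(2), the family \(e'_t\) represents \(\hat e\), and hence it represents \(e\).

Finally, use contact isotopy extension to choose \(\varphi_t\in\cC(N,\xi_N)\), \(t\in\bD^m\), with \(\varphi_t|_T=e'_t\) and with \(\varphi_t\) the identity at the basepoint of \(\partial\bD^m\). For \(t\in\partial\bD^m=S^k\), the map \(\varphi_t\) is the identity on \(T\), so it defines a contactomorphism of \((M,\xi)\). By the definition of the connecting map, this family represents \(\delta(e)\).
\end{proof}

\begin{corollary}\label{Large-Degree}
If \(k\geq4n-1\), then every element in the image of \(\delta\) has a nonzero multiple that comes from \(\pi_k\cC(M,\xi)\).
\end{corollary}

\begin{proof}
The group \(\pi_{k+1}\AC(T)\) is finite, because \(\pi_j(SO(d)/U(n))\) is finite for \(j\geq4n\). Both \(o\) and \(\delta\) are homomorphisms, so Theorem \ref{Lifting} applies to a multiple.
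\end{proof}

\begin{proof}[Proof of Theorem C(1)]
The class \(\alpha\) defines an element of \(\pi_k\D(N\text{ rel }T)\) that vanishes in \(\pi_k\D(N)\). By exactness, this element comes from \(\pi_{k+1}\Emb(T,N)\). So the image of \(\alpha\) in \(\pi_k\D(M)\) lies in the image of \(\delta\), and Corollary \ref{Large-Degree} applies.
\end{proof}

\section{Graph Classes in the Contactomorphism Group}\label{sec:six}

Watanabe \cite{Watanabe} associated disk bundles to trivalent graphs and detected them with Kontsevich's characteristic classes. We need his theorem together with the surgery description of these bundles in \cite[Theorems 1.1, 1.3 and 2.3]{BW}.

\begin{theorem}[Watanabe, Botvinnik--Watanabe]\label{Graphs}
Let \(n\geq2\), \(r\geq2\) and \(m=r(2n-2)\). Then \(\pi_mB\D_\partial(\bD^{2n+1})\otimes\bQ\) has a subspace of dimension at least \(\dim\cA_r\) spanned by bundles of the following kind. Each is obtained from the trivial bundle by fiberwise surgery on an \(S^m\)-family of framed links \(S^n\sqcup S^n\to\mathrm{int}\,\bD^{2n+1}\). Every link in the family is isotopic to the Hopf link, and the second component is constant.
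\end{theorem}

\begin{proof}[Proof of Theorem C(2)]
Apply the construction of Section Five to the standard \(\bR^{2n+1}\) with \(g=1\). Then \(N\) is \(Y\) with a point removed. Let \(m=k+1=r(2n-2)\).

Consider a bundle as in Theorem \ref{Graphs}. Surgery on the constant component turns \(\bR^{2n+1}\) into a punctured \(S^n\times S^{n+1}\). In it, the other component is a family of framed spheres isotopic to \(S^n\times\{*\}\). Any two framings of this sphere are related by a diffeomorphism of \(S^n\times S^{n+1}\). So we can identify this manifold with \(N\) in such a way that the surgery at the basepoint is the surgery along \(T\). Reflecting the normal framing does not change the surgery, so the identification can be taken to preserve orientation. The bundle is then classified by \(\delta(e)\) for some \(e\in\pi_m\Emb(T,N)\), up to conjugation by an orientation-preserving diffeomorphism of \(\bR^{2n+1}\). Such a conjugation acts trivially on \(\pi_k\D(\bR^{2n+1})\cong\pi_k\D_\partial(\bD^{2n+1})\).

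We claim that \(o(e)\) has finite order. The complex bundle \(TN\oplus\bR\cong\xi_N\oplus\bC\) is trivial, since it is the restriction of the tangent bundle of \(T^*S^n\times\bC\). In a trivialization, the maps \(de_t\oplus1\) define an element of
\[\pi_m\mathrm{Map}\big(T,GL^+_{2n+2}(\bR)\big)\cong\pi_mSO(2n+2)\oplus\pi_{m+n}SO(2n+2).\]
The class \(o(e)\) is the image of this element under the map that pulls back the standard complex structure. The first summand is finite because \(m\) is even. The second is finite because \(r\geq3\) gives \(m+n\geq7n-6>4n-1\). This proves the claim.

By Theorem \ref{Lifting}, a nonzero multiple of each spanning class in Theorem \ref{Graphs} is represented by compactly supported contactomorphisms of the standard \(\bR^{2n+1}\). Conjugation by a contact dilation moves such a family into any given Darboux ball without changing its smooth class.
\end{proof}

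\begin{proof}[Proof of Theorem B(2)]
Let \(k=r(2n-2)-1\). Extend the families of Theorem C(2) by the identity from a Darboux ball to \(M\). By Theorem \ref{Injective}, their images span a subspace of \(\pi_k\D(M)\otimes\bQ\) of dimension at least \(\dim\cA_r\). So \(\pi_k\cC(M,\xi)\otimes\bQ\) has at least this dimension.
\end{proof}

\section{Further Questions}\label{sec:seven}

The statement one would most like is Taylor's theorem for every closed contact manifold and every \(k\geq1\). We have neither proved nor disproved this. Two things are missing.

The first is smooth. We prove rational injectivity of \(\mu_M\) in all degrees only for admissible \(M\). Ebert \cite{Ebert} gives a non-orientable example where it fails just above the stable range. For general \(M\), Theorem A uses only the classes that a signature argument can detect.

The second is contact. We do not know whether the classes of Theorem A can be represented by contactomorphisms of a tight structure. More generally, we do not know whether \(\pi_k\cC(\bR^{2n+1},\xi_{st})\otimes\bQ\to\pi_k\D_\partial(\bD^{2n+1})\otimes\bQ\) is always onto. If it is, then Theorem \ref{Injective} shows that Theorem B(1) holds for every contact structure.

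Finally, all of our classes are detected in \(\D(M)\). So they do not decide whether Taylor's section \(\AC(M)\to\Co^{OT}(M)\) is a weak equivalence in dimension at least five.

\end{document}
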